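\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=1.1in,vmargin=1.04in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Hq}{\mathcal H_q}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\title[Plane models of nearly minimal degree]
{Plane models of nearly minimal degree for all Galois quotients of the Hermitian curve}
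\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Hq$ be the Hermitian curve over $\F_{q^2}$, and let $G$ be any subgroup
of $\PGU(3,q)$ for which $\Hq/G$ has genus $g\ge2$. Ma and Wang found a plane
model of $\Hq/G$ of degree at most $q+1$. We construct a plane equation whose
degree $a$ in the second variable and total degree $d$ satisfy
$ad\le3(q+1)^2/|G|$, and we show that the constant $3$ is best possible.
We deduce that $ad\le12g+13$, and that $d$ is at most $27/4$ times the least
degree of any plane model. In terms of the invariants of $G$ on the plane, we
determine the gonality $\gamma$ of $\Hq/G$ with an error of at most $3$, and
the least degree of a plane model with a relative error of at most $3/\gamma$.
For families of quotients by $S_3$, $A_5$ and $\PSL(2,7)$ we find the least
degree exactly.
\end{abstract}
\maketitle
\raggedbottom

\section{Introduction}
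Fix a power $q$ of a prime $p$, and write $k=\F_{q^2}$. The Hermitian curve
$\Hq$ is the smooth plane curve of degree $q+1$ with function field
$H=k(x,y)$, where $y^q+y=x^{q+1}$. It has genus $q(q-1)/2$ and automorphism
group $\PGU(3,q)$. Both $\Hq$ and its quotients $\Hq/G$ by subgroups
$G\le\PGU(3,q)$ attain the Hasse--Weil upper bound over $k$, and these
quotients are a principal source of maximal curves \cite{GSX,HKT}.

Equations for the quotients were first found one family at a time; see
\cite{CKT,GSX,GK}. Ma and Wang treated all groups fixing a rational point in
\cite{MW1}, and all groups in \cite{MW2}. By \cite[Theorem~1.1]{MW2}, the
field $H^G$ has explicit generators of degrees $q/|G_x|$ and $(q+1)/|G_y|$,
where $G_x,G_y$ are the stabilizers of the functions $x,y$. These degrees
depend only on the abelian subgroup $G_xG_y$. When this subgroup is trivial,
the model has degree $q+1$ and about $q^2/2$ coefficients to be determined,
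however large $G$ is. It is natural to ask how small a plane model can be.

Fix $G\le\PGU(3,q)$, and put $F=H^G$ and $g=g(F)$. For $g=0$ or $1$ the least
degree of a plane model is $1$ or $3$, so \emph{we assume throughout that
$g\ge2$}. For nonconstant $f\in F$ put $\deg f=[F:k(f)]$. Let $\gamma(F)$ be
the gonality, that is, the least value of $\deg f$, and let $d(F)$ be the
least degree of a plane model of $F$ over $k$.

\begin{theorem}\label{thm:main}
The functions $U,V$ constructed in Section~\ref{sec:gen} generate $F$ over
$k$. Let $\Phi\in k[T_1,T_2]$ be irreducible with $\Phi(U,V)=0$, let
$a=\deg U$ be its degree in $T_2$, and let $d$ be its total degree.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:main}
 ad\le\frac{3(q+1)^2}{|G|}\qquad\text{and}\qquad ad\le12g+13.
\end{equation}
\item We have $\gamma(F)\,d(F)\ge\frac49(q+1)^2/|G|$, and hence
\[
 \frac a{\gamma(F)}\cdot\frac d{d(F)}\le\frac{27}4.
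\]
\item The constant $3$ in \eqref{eq:main} cannot be replaced by a smaller
absolute constant, for any choice of generators over $k$ or $\bar k$.
\end{enumerate}
\end{theorem}

The product corresponding to $ad$ in \cite{MW2} is $q(q+1)/|G_xG_y|$. Thus, up
to a constant, \eqref{eq:main} replaces $G_xG_y$ by the whole group, and
$\Phi$ has $O(g)$ coefficients. The generators of \cite{MW2} have a single
pole, and ours need not. Remark~\ref{rem:pole} shows that this restriction can
force a degree close to $q$.

Our generators are restrictions of $G$-invariant elements of the function
field $K=k(\mathbb P^2)$ of the plane. For $u_1,\dots,u_r\in\bar kK$, define
the \emph{height} $h(u_1,\dots,u_r)$ as the least $n$ such that $u_i=A_i/A_0$
for forms $A_0,\dots,A_r$ of degree $n$. Let $\mu$ be the least height of an
element of $K^G$ that restricts to a nonconstant function on $\Hq$. Let $\nu$
be the least value of $h(u,v)$ over pairs $u,v\in K^G$ that restrict to
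generators of $F$. These two numbers give much sharper values for $\gamma(F)$
and $d(F)$.

\begin{theorem}\label{thm:least}
We have $\mu\le\nu$ and $\mu\nu\le3|G|$. Moreover,
\begin{gather*}
 \frac{\mu(q+1)}{|G|}-3\le\gamma(F)\le\frac{\mu(q+1)}{|G|},\\
 \Bigl(1-\frac3{\gamma(F)}\Bigr)\frac{\nu(q+1)}{|G|}
 \le d(F)\le\frac{\nu(q+1)}{|G|}.
\end{gather*}
If $\nu^2<2|G|$ and $4\nu<q+1$, then $d(F)=\lfloor\nu(q+1)/|G|\rfloor$.
\end{theorem}

In particular, $d(F)$ is determined asymptotically along every sequence of
quotients whose gonality tends to infinity. We do not obtain its exact value
for every $G$.

Section~\ref{sec:gen} constructs $U,V$, using the classification of the
subgroups of $\PGU(3,q)$. Section~\ref{sec:lower} proves the lower bounds,
Theorem~\ref{thm:main}(1),(2) and Theorem~\ref{thm:least}.
Section~\ref{sec:ex} proves Theorem~\ref{thm:main}(3) and computes $d(F)$ in
three families. For the $S_3$-quotients of \cite[Section~4]{MW2}, given there
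in degree $q+1$, the least degree is $q/2$ once $q\ge16$.

\section{Generators from invariant functions on the plane}\label{sec:gen}

Since $g\ge2$, the Hurwitz formula gives
\begin{equation}\label{eq:order}
 |G|\le g(H)-1=(q+1)(q-2)/2.
\end{equation}
Suppose that $u,v\in K^G$ restrict to generators $U,V$ of $F$. Then $\Hq$ maps
onto the corresponding plane model with degree $|G|$, so
\begin{equation}\label{eq:degrees}
 |G|\,a\le(q+1)h(u),\qquad |G|\,d\le(q+1)h(u,v).
\end{equation}
We call such a pair \emph{short} if $h(u)h(u,v)\le3|G|$. We say that a tuple
$(u,v_1,\dots,v_r)$ has \emph{type} $(n_1,n_2)$ if $h(u)\le n_1$ and
$h(u,v_1,\dots,v_r)\le n_2$. This section proves the following statement, and
$U,V$ will be the restrictions of the pair it provides.

\begin{proposition}\label{prop:short}
Every $G$ with $g\ge2$ has a short pair.
\end{proposition}

By the classification of Mitchell and Hartley \cite{Hartley,Mitchell}, in the
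form given for $\PGU(3,q)$ in \cite[Sections~2, 3 and~5]{MZ}, one of the
following holds. Here $r$ denotes a power of $p$.
\begin{enumerate}
\item[(A)] $G$ fixes a rational point of $\Hq$.
\item[(B)] $G$ fixes a rational point off $\Hq$ and its polar line.
\item[(C)] $p\ne3$, and $G$ is a Hessian group of order $36$, $72$ or $216$.
\item[(D)] $G$ preserves a self-polar triangle with rational vertices, or a
Singer triangle, whose vertices form a Frobenius orbit in $\Hq(\F_{q^6})$.
\item[(E)] $G$ is a subfield subgroup $\PSU(3,r)$ or $\PGU(3,r)$; or $p$ is
odd, $r\ge5$, and $G$ is $\PSL(2,r)$ or $\PGL(2,r)$ acting on a conic.
\item[(F)] $p$ is odd, and $G$ has an absolutely irreducible subgroup of index
at most $2$ isomorphic to $A_5$, $\PSL(2,7)$, $A_6$ or $A_7$.
\end{enumerate}

\subsection{Restriction and lattice reduction}
The first lemma holds over $\bar k$ as well, with the same proof.

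\begin{lemma}\label{lem:restrict}
If $K^G=k(u,v)$, then $u,v$ restrict to generators of $F$.
\end{lemma}
\begin{proof}
Let $\mathcal O\subset K$ be the valuation ring of $\Hq$. Since $G$ acts
faithfully on its residue field $H$, the valuation ring $\mathcal O\cap K^G$
has residue field $F$. Consider its centre on the surface
$\mathbb P^1\times\mathbb P^1$ with coordinates $u,v$. A divisorial valuation
centred at a closed point of a smooth surface belongs to an exceptional curve
of a sequence of point blow-ups \cite{Abhyankar}, and such a curve has genus
zero. So the centre is a curve, and its function field is $F$.
\end{proof}

\begin{lemma}\label{lem:triple}
Let $|G|\ge3$, and let $(u,v_1,v_2)$ be a triple of type $(n_1,n_2)$ in $K^G$
that restricts to generators of $F$. If $u\notin k$, $n_1n_2\le3|G|$ and
$n_1^2\le2|G|$, then $(u,v_1+\lambda v_2)$ is short for some $\lambda\in k$.
\end{lemma}
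\begin{proof}
By \eqref{eq:order} we have $n_1<q+1$. Hence the restriction $U$ of $u$ is
nonconstant, and $\deg U<(q+1)^2/3\le q^2$. Let $V_\lambda$ be the restriction
of $v_1+\lambda v_2$. Each nonidentity $k(U)$-embedding of $F$ into its
algebraic closure fixes $V_\lambda$ for at most one $\lambda$. If $F/k(U)$ is
inseparable, then $dV_\lambda=0$ for at most one $\lambda$. After excluding at
most $\deg U$ values, $F/k(U,V_\lambda)$ is both separable and purely
inseparable.
\end{proof}

Let $f_0,f_1,f_2$ be forms over $k$ of positive degrees $d_0,d_1,d_2$. We
record a formal Laurent monomial $\prod f_i^{b_i}$ of degree zero by the vector
$\xi=(b_0d_0,b_1d_1,b_2d_2)$, and we denote the monomial by $f^\xi$. For a
lattice $M$ of such monomials with basis $\xi,\eta$, put
$\det M=|\xi_0\eta_1-\xi_1\eta_0|$. Lattice reduction is a standard tool for
rational invariants \cite{BGHR} and for curves with a given Newton polygon
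\cite{CC}. We need it in the following form.

\begin{lemma}\label{lem:lattice}
Every such lattice $M$ has a basis $u,v$ with $h(u)h(u,v)\le2\det M$. In
particular, if $M$ generates $K^G$ and $\det M\le\frac32|G|$, then $G$ has a
short pair.
\end{lemma}
\begin{proof}
Choose a nonzero $\xi\in M$ for which $n=\max_i|\xi_i|$ is least. After a
permutation and a change of sign, $\xi=(s,t,-n)$ with $s,t\ge0$ and $s+t=n$.
Then $h(f^{\pm\xi})\le n$. Complete $\xi$ to a basis by
$\eta=\theta\xi+(r,-r,0)$ with $r>0$ and $0\le\theta<1$, so that $\det M=nr$.
Taking common denominators gives
\[
 h(f^\xi,f^\eta)\le n+\max(0,r-\theta t),\qquad
 h(f^{-\xi},f^{-\eta})\le n+\max(0,r-(1-\theta)s).
\]
It suffices to show that one of these bounds is at most $2r$. This is clear if
$r\ge n$, so let $c=n-r>0$. Only the first entry of $\eta$ and the second entry
of $\eta-\xi$ can have absolute value at least $n$. Minimality therefore gives
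$\theta s\ge c$ and $(1-\theta)t\ge c$. Hence
$c^2\le\theta t\cdot(1-\theta)s\le n^2/16$. It follows that $n\le2r$ and that
one of $\theta t$, $(1-\theta)s$ is at least $c$. The corresponding bound is at
most $\max(n,n+r-c)=2r$. The last assertion follows from
Lemma~\ref{lem:restrict}.
\end{proof}

\subsection{Groups fixing a point of the curve}
Consider case (A), and regard $x=X/Z$, $y=Y/Z$ as independent variables. After
conjugation we have $G=N\rtimes\langle\tau\rangle$, where the $p$-group $N$
consists of substitutions $(x,y)\mapsto(x+\beta,\,y+\beta^qx+c)$, and
$\tau(x,y)=(\alpha x,\alpha^{q+1}y)$ with $\alpha\in k^*$ of order $m$
\cite{GSX}. Let $N_0\le N$ be the subgroup given by $\beta=0$, and put
$w=|N_0|$ and $b=[N:N_0]$. The product $\ell(y)$ of the $N_0$-orbit of $y$ is
an additive polynomial of degree $w$ and an eigenvector of $\tau$.

By \cite[Section~4.2]{MW1}, there is $\Theta\in k[x]$ with
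\begin{equation}\label{eq:theta}
 \Theta(x+\beta)-\Theta(x)=\ell(\beta^qx+c)
\end{equation}
for all substitutions in $N$. Equivalently, $\ell(y)-\Theta(x)$ is
$N$-invariant. The ring $k[x]^N$ is generated by a polynomial of degree $b$,
so there is a unique such $\Theta$ in which no exponent is divisible by $b$.
By uniqueness, $\tau$ has the same eigenvalue on each monomial of $\Theta$ as
on $\ell(y)$. An $\F_p$-quadratic solution of \eqref{eq:theta} is given in
\cite{MW1}; we also need to control its degree.

\begin{lemma}\label{lem:theta}
Every exponent occurring in $\Theta$ is a power of $p$, or is a sum $p^i+p^j$
with $p^i,p^j\le w$.
\end{lemma}
\begin{proof}
Suppose that $n$ is the largest exponent of neither kind. Let $n_0$ be the
largest power of $p$ dividing $n$, so that $n_0<b$. Then $n-n_0$ is positive
and is not a power of $p$ that is at most $w$. So the Hasse derivative
$\partial$ of order $n-n_0$ kills the right side of \eqref{eq:theta} and all
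monomials of $\Theta$ of degree greater than $n$. It follows that
$\partial\Theta\in k[x]^N$. Since $p\nmid\binom n{n_0}$, it also follows that
$\partial\Theta$ has degree $n_0$, which is not divisible by $b$. This is a
contradiction.
\end{proof}

Obtain $z$ from $\ell(y)-\Theta(x)$ by deleting the terms $x^{p^i}$, and put
$\delta=\deg z$. Then $K^{N_0}=k(x,z)$, the group $N/N_0$ acts on $(x,z)$ by
translations, and $z$ is an eigenvector of $\tau$. By Lemma~\ref{lem:theta},
either $\delta\le\frac32w$, or else
\begin{equation}\label{eq:exceptional}
 p\text{ is odd},\qquad\delta=2w,\qquad\tau(z)=\alpha^\delta z.
\end{equation}

Give $x,z$ the weights $1,\delta$, and order their monomials first by weight
and then lexicographically. Let $\mathcal A$ be the $k$-span of all $x^{p^i}$
and $z^{p^j}$. Its subspace $\mathcal A^N$ is the kernel of the linear map
\[
 \mathcal A\longrightarrow\operatorname{Hom}(N/N_0,k),\qquad
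 f\longmapsto\bigl(\sigma\mapsto\sigma(f)-f\bigr),
\]
so it has codimension at most $\log_pb$. Hence it contains elements $u_1,u_2$
with leading monomials $x^{p^i},z^{p^j}$, where $p^{i+j}\le b$. Passing to
eigencomponents, we may take them to be eigenvectors of $\tau$. Reduction by
leading terms shows that $p^{i+j}$ monomials span $k[x,z]$ over $k[u_1,u_2]$.
Therefore $K^N=k(u_1,u_2)$ and $p^{i+j}=b$.

Put $d_1=p^i$ and $d_2=\delta p^j$, and consider the forms $f_0=Z$,
$f_1=Z^{d_1}u_1$, $f_2=Z^{d_2}u_2$. The $\tau$-invariant Laurent monomials in
$u_1,u_2$ form a lattice $M$ of index $m$ that generates $K^G$, and
\[
 \det M=md_1d_2=(\delta/w)|G|.
\]
If $\delta\le\frac32w$, then Lemma~\ref{lem:lattice} gives a short pair.

Suppose that \eqref{eq:exceptional} holds. Then $\tau(u_l)=\alpha^{d_l}u_l$
for $l=1,2$, so $M$ consists of the monomials of degree zero in $Z^m,f_1,f_2$.
If $d_1\mid d_2$, then $Z^{md_1}/f_1^m$ and $f_2/f_1^{d_2/d_1}$ form a basis.
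Both denominators are powers of $f_1$, so in a suitable order this basis has
$h(u)h(u,v)\le md_1d_2=2|G|$.

Otherwise $n=d_2/2$ divides $d_1$, and $M$ consists of the monomials of degree
zero in $Z^{mn},f_1,f_2$. If $m$ is even, the basis $Z^{mn}/f_2^{m/2}$,
$f_1^2/f_2^{d_1/n}$ gives the bound $2|G|$ in the same way. If $m$ is odd,
write $\{A,B\}=\{Z^{mn},f_1\}$ with $\deg A=sn\le\deg B=tn$. Then $s,t$ are
odd, $|G|=stn^2$, and $M$ has the basis
\[
 v_1=A^2/f_2^s,\qquad v_2=B/\bigl(Af_2^{(t-s)/2}\bigr).
\]
The pair $(v_2,1/v_1)$ has type $(tn,(s+t)n)$ and is short if $t\le2s$. The
pair $(v_1,v_2)$ has type $(2sn,\max(3s,t)n)$ and is short if $t\ge2s$. This
settles case (A).

\subsection{Groups preserving a pencil}
We treat (B) and (C) together. Apart from case (C) with $p=2$, we first
exhibit the following data over $k$: forms $\phi,\psi$ of degree $\delta$
spanning a $G$-stable pencil, and a semi-invariant form $\zeta$ of degree
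$m\delta$. With $s=\phi/\psi$ and $N$ the kernel of the action of $G$ on
$k(s)$, they will satisfy
\begin{equation}\label{eq:pencil}
 K^N=k(s,\zeta/\psi^m),\qquad |N|=m\delta^2,
\end{equation}
and all branch points of $k(s)/k(s)^G$ will be rational.

In case (B), write $\Hq$ as $X^{q+1}+Y^{q+1}+Z^{q+1}=0$ with $G$ fixing
$(0:0:1)$. Take $\phi=X$, $\psi=Y$ and $\zeta=Z^m$, where $m=|N|$ divides
$q+1$. Nonidentity elements of $\PGU(2,q)\cong\PGL(2,q)$ have their fixed
points in $\mathbb P^1(k)$, so the branch points are rational.

In case (C), let $\omega\in k$ have order $3$. The normal subgroup of order $9$
lies in $[G,G]$, so its preimage in $\SL(3,\bar k)$ lies in $\SL(3,k)$.
Representations that are isomorphic over $\bar k$ are isomorphic over $k$.
Hence there are coordinates over $k$ in which $G$ lies in the standard Hessian
group \cite{AD}. This group is generated by $\sigma=(\omega^{ij})_{0\le i,j\le2}$,
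by $\diag(1,1,\omega)$, and by the group $N\le G$ of order $18$ generated by
the permutation matrices and $\diag(1,\omega,\omega^2)$. Put
\[
 \phi=XYZ,\qquad\psi=X^3+Y^3+Z^3,\qquad\chi=X^3Y^3+Y^3Z^3+Z^3X^3.
\]
Then $K^N=k(s,\chi/\psi^2)$, and substitution by $\sigma$ gives
\[
 \phi\mapsto\psi-3\phi,\qquad\psi\mapsto3\psi+18\phi,\qquad
 \chi\mapsto3\psi^2+9\phi\psi+27\phi^2-27\chi.
\]
If $p\ge5$, then $\zeta=\psi^2-12\chi$ is semi-invariant and \eqref{eq:pencil}
holds with $\delta=3$, $m=2$. The Hessian group acts on the $s$-line as $A_4$.
The fixed points of $\sigma$ and $\diag(1,1,\omega)$ are rational, since
$\sqrt3\in k$, and hence so are all branch points.

If $p=2$, the groups of orders $72$ and $216$ are $\PSU(3,2)$ and $\PGU(3,2)$
and fall under (E). The group of order $36$ is conjugate to
$\langle N,\sigma\rangle$. The formulas above give
$K^G=k(s^2+s,\ \chi/\psi^2+s^3)$. This pair has type $(6,9)$ and is short.

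\smallskip
We now work with the data \eqref{eq:pencil}. Put $n=[G:N]$,
$\varepsilon=m/n$ and $k(t)=k(s)^G$. \emph{We measure degrees and heights in
units of $n\delta$.} Then $\zeta$ has degree $\varepsilon$. Since
$|G|=\varepsilon(n\delta)^2$, we seek a pair of type $(n_1,n_2)$ with
$n_1n_2\le3\varepsilon$.

By Hilbert's Theorem~90, there is a homogeneous $f\in k(\phi,\psi)$ such that
$\zeta/f\in K^G$. Then $K^G=k(t,\zeta/f)$. The divisor of $f$ on the $s$-line
is $G$-stable, so it is the pullback of a $\mathbb Q$-divisor $E$ of degree
$\varepsilon$ on the $t$-line, as in Pinkham's description of graded rings
\cite{Pinkham}. Let $R_1,\dots,R_l$ be the points at which $E$ has a
nonintegral coefficient. They are branch points and hence rational. If
necessary, add rational points so that $l\ge2$.

Let $r_i=a_i/e_i$, in lowest terms, be the fractional part of the coefficient
at $R_i$. Since $e_i$ divides the ramification index, the fibre over $R_i$ is
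defined by $f_i^{e_i}$ for a form $f_i\in k[\phi,\psi]$ of degree $1/e_i$. For
$i\ne j$, the quotient $f_i^{e_i}/f_j^{e_j}$ generates $k(t)$. Call a monomial
$\zeta^j\prod f_i^{b_i}$ of degree zero \emph{admissible} if
$b_i\equiv-ja_i\pmod{e_i}$ for all $i$. It then lies in $(\zeta/f)^jk(t)^*$.
Thus it is invariant, and for $j=\pm1$ it generates $K^G$ over $k(t)$. Since
$c=\varepsilon-\sum r_i$ is an integer, there are admissible monomials with
$j=1$.

If $l=2$, the admissible monomials form a lattice of determinant
$\varepsilon$, and Lemma~\ref{lem:lattice} applies.

Let $l\ge3$. In the Hurwitz formula for $k(s)/k(t)$, divided by $n$, the branch
points contribute $2-2/n$ in total. A tame point contributes at least
$\frac12$ and a wild point at least $1$. So there are exactly three branch
points, all tame, and the reciprocals of their ramification indices add up to
$1+2/n$. Hence $\sum1/e_i>1$ and $\sum r_i<2$, which gives $c\ge-1$. We may
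assume that $r_1=\frac12$ and $r_2\le r_3$.

If $\varepsilon<\frac12$, then $c=-1$ and $\varepsilon=r_2+r_3-\frac12$. In
that case either $r_3=\frac12$, or $\{e_2,e_3\}$ is $\{3\}$, $\{3,4\}$ or
$\{3,5\}$ and $(r_2,r_3)$ is one of
\begin{equation}\label{eq:seven}
 (\tfrac14,\tfrac23),\quad(\tfrac15,\tfrac23),\quad(\tfrac13,\tfrac35),\qquad
 (\tfrac13,\tfrac13),\quad(\tfrac14,\tfrac13),\quad(\tfrac15,\tfrac13),\qquad
 (\tfrac13,\tfrac25).
\end{equation}
Each of the following pairs is admissible and generates $K^G$; in the third
row, note that $v^2/u=f_1^2/f_3^2$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
 \text{case}&u&v&\text{type}\\\hline
 c\ge0&f_2^{e_2}/f_3^{e_3}&\zeta f_1/(f_2^{a_2}f_3^{a_3+(c+1)e_3})
   &(1,\varepsilon+\frac12)\\
 c=-1,\ \varepsilon\ge\frac12&f_2^{e_2}/f_3^{e_3}
   &\zeta f_2^{e_2-a_2}/(f_1f_3^{a_3})&(1,\frac32)\\
 \varepsilon<\frac12,\ r_3=\frac12&\zeta^2/f_2^{2a_2}
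   &\zeta f_1/(f_2^{a_2}f_3)&(2\varepsilon,2\varepsilon+\frac12)\\
 \varepsilon<\frac12,\ r_3>\frac12&\zeta f_3^{e_3-a_3}/(f_1f_2)
   &f_3^{e_3}/f_1^2&(r_2+\frac12,r_2+1)
\end{array}
\]
The first three rows have $n_1n_2\le3\varepsilon$. The last row covers the
first three entries of \eqref{eq:seven}. There $n_1n_2$ equals
$\frac{15}{16},\frac{21}{25},\frac{10}9$, while $3\varepsilon$ equals
$\frac54,\frac{11}{10},\frac{13}{10}$. So all these pairs are short.

In the four remaining cases we use functions that generate $F$ but need not
generate $K^G$. None of the forms $\zeta,f_i$ vanishes on $\Hq$. Indeed, their
components are lines in case (B), and have degree at most $6$ in case (C),
where \eqref{eq:order} gives $q\ge10$. For three of the cases we take the
following admissible triples, which correspond to Klein's invariants of the
binary polyhedral groups.
\[
\renewcommand{\arraystretch}{1.35}
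\begin{array}{c|c|ccc|c}
 (r_2,r_3)&\varepsilon&u&v_1&v_2&\text{type}\\\hline
 (\frac13,\frac13)&\frac16&f_1/\zeta^3&f_2f_3/\zeta^4&f_2^3/\zeta^6&(\frac12,1)\\
 (\frac14,\frac13)&\frac1{12}&f_3/\zeta^4&f_2^2/\zeta^6&f_1f_2/\zeta^9&(\frac13,\frac34)\\
 (\frac15,\frac13)&\frac1{30}&f_2/\zeta^6&f_3/\zeta^{10}&f_1/\zeta^{15}&(\frac15,\frac12)
\end{array}
\]
The field $K^G$ is generated by the respective pairs
\[
 (u/v_1,\ v_2/u^2),\qquad(v_2/(uv_1),\ v_1^2/u^3),\qquad
 (v_2/(uv_1),\ v_1^3/u^5).
\]
By Lemma~\ref{lem:restrict}, each triple restricts to generators of $F$. In
each row $n_1n_2=3\varepsilon$ and $n_1^2\le2\varepsilon$, so
Lemma~\ref{lem:triple} gives a short pair.

Finally let $(r_2,r_3)=(\frac13,\frac25)$, so that $\varepsilon=\frac7{30}$.
The ramification indices must be $2,3,5$. Hence $n=60$, we are in case (B),
$\zeta=Z^{14}$ and $|G|=840$. Now $14\mid q+1$, and \eqref{eq:order} gives
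$q>41$. Since $55$ and $69$ are not prime powers, $q+1>70$. The admissible pair
\[
 u=\zeta^2f_3/f_2^2,\qquad v=f_1f_3^2/(\zeta f_2^2)
\]
has type $(\frac23,\frac9{10})$, and $\frac35\le3\varepsilon$. It remains to
show that it generates $F$.

Choose $t$ proportional to $f_1^2/f_2^3$ with $1-t$ proportional to
$f_3^5/f_2^3$, and restrict all functions to $\Hq$. Then $F=k(t,v)$, and
$uv^2$ is proportional to $t(1-t)$. If $F\ne k(u,v)$, some automorphism of $F$
sends $t$ to $1-t$ and fixes $v/u^2=f_1f_2^2/Z^{70}$. This function vanishes at
no zero of $1-t$. It does vanish at every zero $P$ of $t$. This is clear if
$Z(P)\ne0$. If $Z(P)=0$, then $Z$ has a simple zero at $P$, while the line of
$f_1$ through $P$ meets $\Hq$ there with multiplicity $q+1>70$. This
contradiction settles cases (B) and (C).

\subsection{Groups preserving a triangle}
Consider case (D). Let $X_0,X_1,X_2$ be linear forms defining the sides, with
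indices modulo $3$, and let $N\le G$ be the subgroup fixing every vertex. For a
self-polar triangle we take the $X_i$ over $k$. By case (B), we may then assume
that $G$ is transitive on the vertices. For a Singer triangle, $G$ commutes
with the Frobenius map, so $[G:N]$ is $1$ or $3$.

The field $\bar kK^N$ is generated by a lattice $M$ of monomials
$X^{\mathbf e}$, of index $|N|$ in
$\{\mathbf e\in\mathbb Z^3:\sum e_i=0\}$. Cyclic shift makes the latter a free
module of rank one over the Eisenstein integers. The action of $G$ or of
Frobenius shows that $M$ is a submodule, so it has a generator $\mathbf e$.
After a change of sign, the entries of $\mathbf e$ are $b,c,-b-c$ in some
order, with
\[
 b\ge c\ge0,\qquad|N|=b^2+bc+c^2.
\]

Suppose that $G=N$. Arrange $0,c,b+c$ as an exponent vector whose difference
from one of its cyclic shifts generates $M$. Its three shifts give monomials of
degree $b+2c$ with a Frobenius-stable span. A basis $A_0,A_1,A_2$ of this span
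over $k$ gives $K^G=k(A_1/A_0,A_2/A_0)$. This pair is short, because
$3|N|-(b+2c)^2=(2b+c)(b-c)\ge0$.

Otherwise let $\sigma\in G/N$ have order $3$, and put
\[
 t_i=\sigma^i(X^{\mathbf e}),\qquad u=\sum_it_i^{-1},\qquad
 v=\sum_it_i,\qquad v'=\sum_it_i/t_{i+1}.
\]
Each of $u,v,v'$ spans the $\sigma$-invariants in a Frobenius-stable space of
dimension three. So each has a scalar multiple in $K$, and we ignore these
scalars. The product $t_0t_1t_2$ is constant, and $(u,v)$ has type
$(3b,3(b+c))$.

Let $[G:N]=3$, and restrict to $\Hq$. By Lemma~\ref{lem:restrict}, the $t_i$
generate $\bar kH^N$, so they are distinct. Thus $\bar kH^N$ is the splitting
field of $\prod(T-t_i)$ over $\bar k(u,v)$, and either $\bar k(u,v)=\bar kF$ or
the Galois group is $S_3$. A transposition changes $v'$ by a nonzero multiple
of $\prod_{i<j}(t_i-t_j)$. Hence $u,v,v'$ always generate $F$. If $b=c$, this
triple has type $(3b,9b)$ and $|G|=9b^2$, so Lemma~\ref{lem:triple} applies.

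If $b>c$, we claim that $u,v$ generate $F$. The pair is then short, since
$9b(b+c)\le3|G|$. The nonzero valuation vectors $(v_P(t_i))_i$ at points $P$
of $\Hq$ are the cyclic shifts of one vector $\mathbf w$. If the Galois group
were $S_3$, a transposition of $\mathbf w$ would be a positive multiple of a
cyclic shift, so $\mathbf w$ would have two equal entries. For a self-polar
triangle the entries are $b,c,-b-c$, which are distinct. The sides of a Singer
triangle are the tangents at its vertices $P_i$, and we may label them so that
$X_i$ cuts out $qP_i+P_{i+1}$. The entries of $\mathbf w$ are then the numbers
$qe_i+e_{i-1}$. If two agree, the differences of the $e_i$ are, up to sign,
$j,qj,(q-1)j$ for an integer $j\ne0$. Their squares add up to $6|N|$. Hence
$|G|=j^2(q^2-q+1)$, contrary to \eqref{eq:order}.

Let $[G:N]=6$. Then $M$ is stable under transpositions, so $c=0$ or $c=b$. If
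$c=0$, the ratios of the forms $X_i^b$ generate $K^N$. We can rescale these
forms over $k$ so that two generating involutions of $G/N$ act projectively by
permutations. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be their elementary
symmetric functions. Then
$(\epsilon_2/\epsilon_1^2,\epsilon_3/\epsilon_1^3)$ generates $K^G$ and has
type $(2b,3b)$, with product $|G|$.

If $c=b$, an involution of $G/N$ sends $t_0$ to $\pm t_0$, and hence every
$t_i$ to $\pm t_{-i}$ with the same sign. The sign is $+$ because $t_0t_1t_2$
is constant. So $K^G=k(u,v)$, and the type $(3b,6b)$ has product $|G|$. This
settles case (D).

\subsection{The remaining groups}
\begin{lemma}\label{lem:forms}
Let $\Gamma\le\GL(3,k)$ have projective image $N\trianglelefteq G$. Suppose
that $f_0,f_1,f_2$ are algebraically independent $\Gamma$-invariant forms over
$k$ that are semi-invariant under $G$, and that their degrees satisfy
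$d_0d_1d_2\le\frac32|\Gamma|$. Then $G$ has a short pair.
\end{lemma}
\begin{proof}
The degree of $k(X,Y,Z)$ over $k(f_0,f_1,f_2)$ is a multiple of $|\Gamma|$, and
by B\'ezout's theorem it is at most $d_0d_1d_2$. So it equals $|\Gamma|$, and
the monomials of degree zero in the $f_i$ generate $K^N$. Their lattice has
determinant $d_0d_1d_2/\gcd(d_0,d_1,d_2)$. This is at most $\frac32|N|$,
because the number of scalars in $\Gamma$ divides each $d_i$. The group $G/N$
acts faithfully on these monomials by characters. The invariant ones therefore
form a sublattice of index $[G:N]$ that generates $K^G$, and
Lemma~\ref{lem:lattice} applies.
\end{proof}

In the unitary part of case (E), take $\Gamma=\SU(3,r)$. Let $f_0$ be the
Hermitian form of degree $r+1$. Let $f_1$ be the product of the $r^3+1$
tangents to $f_0=0$ at its $\F_{r^2}$-points, and let $f_2$ be the product of
the other $r^2(r^2-r+1)$ lines over $\F_{r^2}$.

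In the conic part, take $\Gamma=\{\pm1\}\times\Omega$, where $\Omega$ is the
image of $\SL(2,r)$ under the symmetric square. Let $f_0$ define the conic, and
let $f_1$ be the product of the tangents at its $r+1$ points over $\F_r$. Let
$f_2$ be the product of the $r(r+1)/2$ secants or of the $r(r-1)/2$ external
lines over $\F_r$, whichever number is even.

The zero sets of these forms are determined by the projective image of
$\Gamma$. So the forms can be taken over $k$ and are semi-invariant under $G$.
They are $\Gamma$-invariant, because $\SU(3,r)$ and $\Omega$ are generated by
$p$-elements and the degrees in the conic case are even. On a line of $f_1$,
the form $f_0$ vanishes only at the point of tangency, whereas $f_2$ is nonzero
and vanishes at some other point. Thus $f_0,f_2$ are algebraically independent
on that line, and so $f_0,f_1,f_2$ are algebraically independent. In the two
cases $d_0d_1d_2/|\Gamma|$ is at most
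\[
 \frac{r^2-r+1}{r^2-r}\le\frac32\quad(r\ge2),\qquad
 \frac{r+1}{r-1}\le\frac32\quad(r\ge5).
\]
Lemma~\ref{lem:forms} settles case (E).

In case (F), let $N$ be the simple subgroup of index at most $2$. Each
involution of $N$ has a unique lift with eigenvalues $1,1,-1$. Let $\Gamma$ be
the group generated by these reflections. We use the theorem of Kemper and
Malle \cite{KM}; see also \cite[Section~2]{Broer}. In dimension three it shows
that a finite irreducible reflection group has a polynomial ring of invariants,
unless it contains $\SU(3,r)$ or one of the groups $\Omega$ above as a normal
subgroup. The exceptions lead to case (E). We may therefore assume that
$k[X,Y,Z]^\Gamma=k[f_0,f_1,f_2]$, so that $d_0d_1d_2=|\Gamma|$. If $G=N$, we
apply Lemma~\ref{lem:forms}.

Suppose that $[G:N]=2$. Since $[\Gamma,\Gamma]$ maps onto $N$, it contains a
scalar multiple of a generating reflection. This scalar lies in $\Gamma$ and
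has cube $-1$, so all invariant forms have even degree. A lift $\sigma$ of an
element of $G\setminus N$ normalizes $\Gamma$, and $\sigma^2\in k^*\Gamma$. On
the invariants of each degree, $\sigma^2$ therefore acts as a scalar that is a
square in $k^*$, and $\sigma$ is diagonalizable over $k$. Choosing the $f_i$ to
be eigenvectors, we can again apply Lemma~\ref{lem:forms}. This completes the
proof of Proposition~\ref{prop:short}.

\section{Genus bound and least degrees}\label{sec:lower}

In this section we work over $\bar k$. Put $e=q+1$, and let
$\pi\colon\Hq\to\Hq/G$ be the quotient map. It is known that pencils of small
degree on a smooth plane curve are cut out by curves of small degree; see Greco
and Raciti \cite{GR} and Coppens and Kato \cite{CK}. We include the
Riemann--Roch argument, in the manner of \cite{CK}, because we need the result
in characteristic $p$ and with a group action.

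\begin{lemma}\label{lem:extend}
Let $f_1,\dots,f_r\in\bar kF$ be nonconstant, and let $D$ be the least
effective divisor with all $f_i\in\mathcal L(D)$. Suppose that
$|G|\deg D<e^2/4$. Then there are forms $A_0,\dots,A_r$ of some degree $n<e/2$,
without a common factor, with the following properties.
\begin{enumerate}
\item Each $A_i/A_0$ is $G$-invariant and restricts to $f_i$. It lies in $K$ if
$f_i\in F$.
\item The form $A_0$ cuts out $\pi^*D+B$ on $\Hq$, where $B\ge0$ and
$\deg B\le n^2$. In particular, $n(e-n)\le|G|\deg D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a linear combination $f$ of the $f_i$ with pole divisor $D$. Let $L$ be
a line section of $\Hq$, and put $j=\lceil e/2\rceil-1$. On a smooth plane
curve, forms of any given degree cut out a complete series, and $(e-3)L$ is
canonical. If $\mathcal L(jL)\cap f\mathcal L(jL)\ne0$, then $f$ is a quotient
of forms of degree $j$. Otherwise
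$\dim\mathcal L(jL+\pi^*D)\ge(j+1)(j+2)$, and Riemann--Roch gives
\begin{align*}
 \dim\mathcal L\bigl((e-3-j)L-\pi^*D\bigr)
 &\ge(j+1)(j+2)-je+\tfrac12e(e-3)-|G|\deg D\\
 &=\lceil e^2/4\rceil-|G|\deg D>0.
\end{align*}
Then $f$ is a quotient of forms of degree $e-3-j\le j$.

In both cases $f=A/A_0$ with coprime forms of some degree $n<e/2$. The common
part $B$ of their divisors on $\Hq$ has degree at most $n^2$ by B\'ezout's
theorem, which gives (2). By completeness, each $f_iA_0$ is a form $A_i$ of
degree $n$, and $A$ is a linear combination of the $A_i$. Let $\sigma$ be an
element of $G$, or the Frobenius map on coefficients if $f_i\in F$. The form
$\sigma(A_i)A_0-A_i\sigma(A_0)$ vanishes on $\Hq$ and has degree $2n<e$. So it
is zero, which gives (1).
\end{proof}

The next bound is an analogue of Scott's inequality for lattice polygons
\cite{Scott} and of Hartshorne's bound for the self-intersection of a curve
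\cite{Hartshorne}. It is attained by $y^2+y=x^{q+1}$ for even $q$, where
$g=|G|=q/2$.

\begin{proposition}\label{prop:genus}
We have $(q+1)^2/|G|\le(2g+1)^2/g$.
\end{proposition}
\begin{proof}
We may assume that $e^2>4(g+1)|G|$. If a divisor $D$ of degree $g+1$ on $\Hq/G$
has a base point $Q$, then $D-Q$ is special. Such classes lie in a subvariety
of dimension at most $g-1$. Hence a general class of degree $g+1$ contains the
pole divisor $D$ of a function, and Lemma~\ref{lem:extend} applies to it.

The form $A_0$ is semi-invariant, being the denominator of an invariant
function in lowest terms. So $B$ is $G$-stable, and $B=\pi^*B'+B''$ with
$B',B''\ge0$ and with each coefficient of $B''$ less than the ramification
index. There are finitely many possibilities for $n$ and $B''$, and
$\pi^*(D+B')\sim nL-B''$. The kernel of $\pi^*$ on divisor classes is killed by
$|G|$ and hence is finite. Thus $D+B'$ lies in one of finitely many classes.

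The classes of the divisors $D$ form a family of dimension $g$, so
$\deg B'\ge g$ for some $D$. For this $D$ we have $\sqrt{g|G|}\le n<e/2$, and
therefore
\[
 e\sqrt{g|G|}-g|G|\le n(e-n)\le(g+1)|G|.\qedhere
\]
\end{proof}

If $u,v\in\bar kK^G$ restrict to generators of $\bar kF$, they are
algebraically independent. Otherwise the image of the plane under $(u,v)$ would
be a rational curve birational to $\Hq/G$. B\'ezout's theorem now gives
\begin{equation}\label{eq:bezout}
 |G|\le[\bar kK:\bar k(u,v)]\le h(u)h(v).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1),(2)]
Propositions~\ref{prop:short} and~\ref{prop:genus}, together with
\eqref{eq:degrees}, give $ad\le3e^2/|G|\le12g+12+3/g$. Since $g\ge2$ and $ad$
is an integer, (1) follows.

For (2), take $f\in F$ of degree $\gamma(F)$. As in the proof of
Lemma~\ref{lem:triple}, some $\bar k$-linear combination $f'$ of the
coordinates of a model of degree $d(F)$ satisfies $\bar kF=\bar k(f,f')$. We
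have $\deg f'\le d(F)$, so it suffices to show that
$\deg f\deg f'\ge\frac49e^2/|G|$. Both degrees are at least $2$, so we may
assume that both are less than $\frac29e^2/|G|$. Lemma~\ref{lem:extend} then
extends $f,f'$ to invariant functions of heights $n,n'$, and part (2) of the
lemma forces $n,n'<e/3$. By \eqref{eq:bezout},
\[
 |G|^2\deg f\deg f'\ge nn'(e-n)(e-n')\ge\tfrac49e^2|G|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:least}]
Clearly $\mu\le\nu$, and Proposition~\ref{prop:short} gives $\mu\nu\le3|G|$. We
claim that
\[
 \mu(e-\mu)\le|G|\gamma(F)\le\mu e,\qquad\nu(e-\nu)\le|G|d(F)\le\nu e.
\]
The upper bounds follow as in \eqref{eq:degrees}. Each lower bound is trivial
if the middle term is at least $e^2/4$. Otherwise, apply
Lemma~\ref{lem:extend} to a function of degree $\gamma(F)$, or to the two
coordinates of a model of degree $d(F)$. It gives $\mu\le n$ or $\nu\le n$,
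respectively. The claim follows because $n(e-n)$ increases for $n\le e/2$. The
displayed inequalities of the theorem now follow from $\mu^2\le3|G|$ and
$\nu/e\le3|G|/(\mu e)\le3/\gamma(F)$.

Suppose that $4\nu<e$. Then $|G|d(F)<e^2/4$, so Lemma~\ref{lem:extend} applies
to a model of least degree. The map $(A_0:A_1:A_2)$ is dominant, so it
contracts only finitely many curves. Choose a point $Q$ of $\Hq/G$ whose image
is not the image of one of them. Two distinct lines through the image of $Q$
pull back to coprime forms of degree $n$, and both vanish on $B+\pi^*Q$. Thus
$\deg B\le n^2-|G|$, and
\[
 d(F)=\frac{ne-\deg B}{|G|}\ge\frac{\nu(e-\nu)}{|G|}+1.
\]
If $\nu^2<2|G|$, this exceeds $\nu e/|G|-1$, which proves the last assertion.
\end{proof}

\begin{remark}
The polynomial $\Phi$ is determined by $O(g)$ linear equations. Let $a',d'$ be
the integer bounds for $a,d$ given by \eqref{eq:degrees} for a short pair, so
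that $a'd'\le12g+13$. The monomials $U^iV^j$ with $j\le a'$ and $i+j\le d'$ lie
in $\mathcal L(D)$ for $D=d'(U)_\infty+a'(V)_\infty$, and $\deg D\le2a'd'$. An
element of $\mathcal L(D)$ is zero if its Laurent coefficients at a rational
place $Q$ vanish in the $2a'd'+1$ orders starting from $-v_Q(D)$. These
conditions describe the relations among the monomials, and $\Phi$ is the
nonzero relation of least degree.
\end{remark}

\begin{remark}\label{rem:pole}
Suppose that $2|G|\le e$ and that a rational point $P$ of $\Hq$ has trivial
stabilizer. Then every nonconstant $f\in F$ whose only pole is $\pi(P)$ has
degree at least $e-|G|$. Indeed, if $\deg f<e-|G|$, then
Lemma~\ref{lem:extend} applies and gives $n<|G|$ and $\deg f>n$. At each point
of the orbit of $P$, both $A_0$ and the tangent line meet $\Hq$ with
multiplicity greater than $n$. So they meet each other with multiplicity
greater than $n$, and all $|G|$ tangent lines divide $A_0$. This contradicts
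$n<|G|$.
\end{remark}

\section{Extremal quotients and exact values}\label{sec:ex}

Let $q\ge59$ be one of the infinitely many primes with $q\equiv-1\pmod{20}$.
Then $\SU(2,q)\cong\SL(2,q)$ contains the binary icosahedral group $G$ of order
$120$. Let it act on $X^{q+1}+Y^{q+1}+Z^{q+1}=0$ through $X,Y$. Its involution
fixes $q+1$ points of the curve, and every other nonidentity element fixes at
most three. So $g\ge2$ by the Hurwitz formula. Since $ad\ge\deg U\deg V$, the
following result proves Theorem~\ref{thm:main}(3).

\begin{proposition}
For this group, any generators $U,V$ of $\bar kF$ satisfy
\[
 \deg U\deg V\ge\frac{3(q-11)(q-29)}{|G|}.
\]
\end{proposition}
\begin{proof}
The group $G$ is perfect and of order prime to $p$. Its semi-invariant forms
are therefore polynomials in $Z$ and in Klein's invariant binary forms of
degrees $12$, $20$ and $30$. Hence every invariant function of height less than
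$12$ is constant. Every invariant function of height less than $30$ is fixed by
the map $\iota\colon Z\mapsto\sqrt{-1}\,Z$. Since $4\mid q+1$, this map lies in
$\PGU(3,q)$, and it does not lie in $G$. So $\iota$ moves one of the
generators, say $V$. Lemma~\ref{lem:extend} now gives
$120\deg U\ge12(q+1-12)$ and $120\deg V\ge30(q+1-30)$.
\end{proof}

\begin{corollary}
Let $G\le\PGU(3,q)$ be the group $S_3$ permuting the Fermat coordinates, or an
irreducible group $A_5$ or $\PSL(2,7)$. Then
\[
 d(F)=\begin{cases}
 \lfloor(q+1)/2\rfloor,&G=S_3,\ q\ge13,\\
 \lfloor(q+1)/6\rfloor,&G=A_5,\ p>5,\ q\ge41,\\
 \lfloor3(q+1)/28\rfloor,&G=\PSL(2,7),\ p>7,\ q\ge73.
 \end{cases}
\]
\end{corollary}
\begin{proof}
In these groups, each involution contributes at most $q+2$ to the degree of the
different, and every other nonidentity element contributes at most $3$
\cite[Section~2]{MZ}. There are $3$, $15$ and $21$ involutions, so $g\ge2$ in
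the stated ranges.

The rings of invariants of the three groups have the classical generators $I_j$
of degrees $j=1,2,3$, of degrees $j=2,6,10,15$, and of degrees $j=4,6,14,21$,
respectively. By B\'ezout's theorem, $K^G$ is generated by the pairs
\[
 \Bigl(\frac{I_2}{I_1^2},\frac{I_3}{I_1^3}\Bigr),\qquad
 \Bigl(\frac{I_6}{I_2^3},\frac{I_{10}}{I_2^5}\Bigr),\qquad
 \Bigl(\frac{I_6^2}{I_4^3},\frac{I_{14}}{I_4^2I_6}\Bigr),
\]
which have heights $3$, $10$ and $18$. These are the values of $\nu$. For $S_3$
this follows from \eqref{eq:bezout}. The other two groups are perfect, and they
have no three linearly independent invariant forms of any one smaller degree.
In each case $\nu^2<2|G|$ and $4\nu<q+1$, so Theorem~\ref{thm:least} applies.
\end{proof}

By \eqref{eq:degrees}, the displayed pairs give models of least degree. For
$S_3$, take $I_1,I_2,I_3$ to be the elementary symmetric functions. Newton's
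identities then give the equation $\Pi_{q+1}(U,V)=0$ in every characteristic,
where
\[
 \Pi_0=3,\quad\Pi_1=1,\quad\Pi_2=1-2T_1,\qquad
 \Pi_j=\Pi_{j-1}-T_1\Pi_{j-2}+T_2\Pi_{j-3}\quad(j\ge3).
\]

\section*{Declaration of AI use}
The arguments and the text of this paper were produced by an AI model (Claude).
Apart from the cited results, the proofs rely on no machine computation.

\end{document}
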